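# Green functions and vacuum stability of mixed neutrinos in matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider any number of mixed Dirac or Majorana neutrinos in moving and polarized matter. For uniform matter we give the exact Green function. We then find necessary and sufficient conditions for its poles to stay away from zero energy in every static profile obeying given bounds. For Majorana neutrinos in matter at rest we obtain the exact critical electron density. It is infinite for one flavour, but with mixing it can be finite, depending on the Majorana phases.

## 1. Mixed neutrinos in matter

Forward scattering in a medium changes the neutrino spectrum and gives rise to the MSW effect [1]. Pivovarov and Studenikin [2] obtained the Green function of one Dirac or Majorana neutrino in uniformly moving matter. For momenta parallel to the flow they showed that each branch of poles keeps its sign if $af_0+|\mathbf f|<2m$, where $a=1$ for a Dirac and $a=0$ for a Majorana neutrino. The Green function can then be chosen causal by the vacuum rule of pole bypassing. In particular, a Majorana neutrino in matter at rest meets this condition at every density.

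A spectral representation of the one-flavour function was later built in [3]. Propagators with mixing were studied in [4–6]. The explicit function of [4] is for two Dirac flavours and proportional charged- and neutral-current potentials, and the treatment of [6] also assumes potentials small compared with the masses. Pair creation by static matter was discussed in [7]. For Majorana neutrinos at rest relative to uniform matter, or moving through it, no energy below the lightest mass was found, either for one flavour [8] or in the two-flavour cases examined in [9]. To our knowledge, the counterpart of the condition of [2] for mixed neutrinos in non-uniform matter has not been determined.

For Majorana neutrinos this question is related to Anderson's theorem on dirty superconductors [10], for which rigorous sufficient conditions are known [11]. The converse direction below uses a separation argument from control theory [12]. That argument yields an abstract matrix, and the main new step is to realize this matrix by a local matter potential.

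In this paper we give the Green function for $N$ flavours and solve the causality problem for Dirac neutrinos (Theorem 1) and Majorana neutrinos (Theorem 2). We then evaluate the Majorana threshold in Standard Model matter at rest (Theorem 3).

## 2. Green function of mixed neutrinos

Let $M=\mathrm{diag}(m_1,\dots,m_N)$ with $0<m_1\le\dots\le m_N$. Static matter is described by Hermitian $N\times N$ matrices $f^\mu(\mathbf x)$, which include the currents and polarizations of all its components. In the chiral representation the Hamiltonian is

$$
H=\begin{pmatrix}-\boldsymbol\sigma\mathbf p+W&M\\ M&\boldsymbol\sigma\mathbf p-\varsigma W^c\end{pmatrix},\qquad
W=f^0+\boldsymbol\sigma\mathbf f,\quad W^c=\bar f^0-\boldsymbol\sigma\bar{\mathbf f}. \tag{1}
$$

Here $\varsigma=0$ for Dirac and $\varsigma=1$ for Majorana neutrinos, and the bar is complex conjugation. In the Majorana case our $f^\mu$ is half of that in [2]. Pauli matrices acting on the two blocks of (1) are denoted by $\tau_i$. In the Standard Model

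$$
f^\mu=f_n^\mu+f_e^\mu\,uu^\dagger,\qquad u_j=\bar U_{ej},\qquad f_e^0=\sqrt2G_Fn_e\ \ \text{(matter at rest, unpolarized)}, \tag{2}
$$

where $f_n^\mu$ and $f_e^\mu$ are the neutral- and charged-current potentials and $U$ is the mixing matrix.

The Green function is $G=R\gamma^0$, with $R=(H-E)^{-1}$. Consider first uniform matter. Let $H_j$ be the one-flavour Hamiltonian with mass $m_j$ and potential $f_n^\mu$. Its resolvent $R_j$ is known from [2]. Put

$$
\mathcal U_j=\mathrm{diag}(u_j,\bar u_j),\qquad \Lambda=\mathrm{diag}(W_e,-\varsigma W_e^c),\qquad g=\sum_j\mathcal U_j^\dagger R_j\mathcal U_j ,
$$

where $W_e$ and $W_e^c$ are built from $f_e^\mu$. Since $H_{jl}=\delta_{jl}H_j+\mathcal U_j\Lambda\mathcal U_l^\dagger$, the standard resolvent identity gives

$$
R_{jl}=\delta_{jl}R_j-R_j\mathcal U_j\Lambda(1+g\Lambda)^{-1}\mathcal U_l^\dagger R_l . \tag{3}
$$

The dispersion relation is $\det(1+g\Lambda)\prod_j\det(H_j-E)=0$. Only a $4\times4$ matrix is inverted in (3), for any $N$ and any directions of $\mathbf p$, $\mathbf f_n$ and $\mathbf f_e$.

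We call a medium, uniform or not, *gapped* if zero is not in the spectrum of $H$. The causal Green function is then

$$
G_c(t)=ie^{-iHt}\,[\theta(t)\Pi_+-\theta(-t)\Pi_-]\,\gamma^0, \tag{4}
$$

where $\Pi_\pm$ project on the positive and negative energies. If the medium stays gapped while its density is raised from zero, no level passes through zero energy. This is the non-uniform version of the requirement made in [2].

All potentials below are measurable and locally bounded. The usual cutoff argument then shows that $H$ is essentially self-adjoint on smooth functions of compact support. A gap is equivalent to $\|H\Psi\|\ge\delta\|\Psi\|$ for some $\delta>0$.

## 3. Causal Green function of Dirac neutrinos

**Theorem 1.** *Let $W_-\le0\le W_+$ be constant flavour matrices. All media with $W_-\le W(\mathbf x)\le W_+$ are gapped if and only if*

$$
\pm W_\pm<k+M^2/k\qquad\text{for all }k>0. \tag{5}
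$$

*Proof.* In uniform matter at rest, on the subspace $\boldsymbol\sigma\mathbf p=k\in\mathbb R$, we have $\det H=\det[k(W-k)-M^2]$. If (5) fails, this determinant vanishes for $W=sW_+$ or $W=sW_-$ with some $s\in(0,1]$ and some $k$.

If (5) holds, the determinant has no real zero for any constant flavour matrix between $W_-$ and $W_+$. The energies diverge as $|k|\to\infty$, so these uniform media are gapped.

Let $H_-$ correspond to $W_-$, and put $\Delta=\mathrm{diag}(W_+-W_-,0)$ and $K=\Delta^{1/2}H_-^{-1}\Delta^{1/2}$. Every admissible Hamiltonian has the form $H_-+\Delta^{1/2}Y\Delta^{1/2}$ with $0\le Y\le1$. It is invertible exactly when $1+Y^{1/2}KY^{1/2}$ is. The uniform media $Y=s\in(0,1]$ show that the self-adjoint operator $K$ has no spectrum in $(-\infty,-1]$. Hence $1+Y^{1/2}KY^{1/2}$ is strictly positive for every $Y$. ∎

For the potential (2), suppose that $-\alpha_-\le f_n^0\pm|\mathbf f_n|\le\alpha_+$ and $0\le f_e^0\pm|\mathbf f_e|\le V$, with $\alpha_\pm\ge0$. Then (5) reads

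$$
\alpha_\pm<2m_1,\qquad V\sum_j\frac{|U_{ej}|^2k}{k^2-\alpha_+k+m_j^2}<1\quad\text{for all }k>0 . \tag{6}
$$

For $N=1$, Theorem 1 extends the condition $f_0+|\mathbf f|<2m$ to all momentum directions and all profiles.

## 4. Causal Green function of Majorana neutrinos

We separate a flavour-blind scalar part of the potential, writing $f^\mu=V_0(\mathbf x)\delta^\mu_0+F^\mu(\mathbf x)$. Then

$$
\tau_3H=D+\mathcal A(F),\qquad D=-\boldsymbol\sigma\mathbf p+V_0,\qquad
\mathcal A(F)=\begin{pmatrix}F^0+\boldsymbol\sigma\mathbf F&M\\-M&\bar F^0-\boldsymbol\sigma\bar{\mathbf F}\end{pmatrix}. \tag{7}
$$

We put no bound on $V_0$, because in neutron stars it far exceeds the neutrino masses. The values of $F^\mu$ are restricted to a compact set $\mathcal K$ that is invariant under rotations of $\mathbf F$. For a matrix $C$ we write $\mathrm{Im}\,C=(C-C^\dagger)/2i$.

**Theorem 2.** *All media with arbitrary real $V_0$ and with $F(\mathbf x)\in\mathcal K$ are gapped if and only if there is a constant Hermitian $2N\times2N$ matrix $\Theta$, acting trivially on spin, such that*

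$$
\mathrm{Im}\,[\Theta\mathcal A(F)]>0\qquad\text{for all }F\in\mathcal K . \tag{8}
$$

*If (8) holds, the gap has a positive lower bound independent of the profile. Otherwise it can be made arbitrarily small with a bounded $V_0\le0$ of compact support.*

Sufficiency is short. By compactness, the left side of (8) is at least some $\delta>0$. The operator $\Theta D$ is symmetric, so

$$
\mathrm{Im}\langle\Psi,\Theta\tau_3H\Psi\rangle\ge\delta\|\Psi\|^2,\qquad\text{and hence}\qquad \|H\Psi\|\ge\delta\|\Psi\|/\|\Theta\| .
$$

For necessity we show that $D$ can imitate any finite real symmetric matrix on spatially separated states.

**Lemma.** *Let $d$ be a real symmetric $n\times n$ matrix and let $\epsilon>0$. There exist a bounded $V_0\le0$ of compact support, disjoint sets $\Omega_j\subset\mathbb R^3$, and smooth two-component spinors $\varphi_j$ of compact support such that*

$$
\big|\|\varphi_j\|-1\big|<\epsilon,\qquad \|\varphi_j\|_{L^2(\mathbb R^3\setminus\Omega_j)}<\epsilon,\qquad \Big\|D\varphi_l-\sum_jd_{jl}\varphi_j\Big\|<\epsilon . \tag{9}
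$$

*Proof.* We take modes of a waveguide and couple them by a resonant modulation.

*(a) Separated modes.* The normalized Hermite function of index $\nu$ is uniformly $O(\nu^{-1/12})$ [13]. Its weight in any fixed interval therefore tends to zero. We can thus choose $\nu_1\ll\dots\ll\nu_n$ so that the corresponding functions $h_j(y_1)$ are concentrated, to any required accuracy, in disjoint shells $r_{j-1}\le|y_1|<r_j$. These shells define the sets $\Omega_j$. Put

$$
L=i\partial_3-\partial_1^2-\partial_2^2+y_1^2,\qquad \Phi_j=h_j(y_1)\,e^{i(q_jy_2+\omega_jy_3)},
$$

with $q_j=2^{1/4}j$ and $\omega_j=2\nu_j+1+q_j^2$. Then $L\Phi_j=0$.

*(b) Coupling.* The matrix $\Gamma_{jl}=\int h_j^2h_l^2\,dy_1$ has positive entries. It is invertible, because the $h_j^2$ are linearly independent. Define the bounded real function

$$
w=\sum_{j,i}c_{ji}\Phi_j\bar\Phi_i,\qquad c_{ji}=\frac{d_{ji}}{\Gamma_{ji}}\ \ (j\ne i),\qquad \sum_jc_{jj}\Gamma_{jl}=d_{ll}.
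$$

We claim that

$$
w\Phi_l-\sum_jd_{jl}\Phi_j=L\xi_l, \tag{10}
$$

where $\xi_l$ is a finite sum of plane waves in $(y_2,y_3)$ multiplied by Schwartz functions of $y_1$.

On the plane wave contained in $\Phi_j\bar\Phi_i\Phi_l$, the operator $L$ acts as

$$
-\partial_1^2+y_1^2-(2\nu_j-2\nu_i+2\nu_l+1)+2\sqrt2\,(j-i)(l-i).
$$

If $i\ne j$ and $i\ne l$, the constant here is irrational, so this operator is invertible on Schwartz functions. The remaining terms of $w\Phi_l$ are $\big(\sum_jc_{jj}h_j^2\big)\Phi_l$ and $c_{jl}h_l^2\Phi_j$ with $j\neq l$. Their components along the kernel of $L$ are $d_{ll}\Phi_l$ and $d_{jl}\Phi_j$, and these are subtracted in (10). This proves the claim.

*(c) Cutoff.* Let $\zeta$ be a smooth function of compact support with $\int|\zeta(0,s_2,s_3)|^2ds_2\,ds_3=1$. Set

$$
a_l=\ell^{-1}\zeta(\mathbf y/\ell)\,(\Phi_l-\xi_l/\lambda).
$$

By (10),

$$
\Big\|(\lambda L+w)a_l-\sum_jd_{jl}a_j\Big\|=O(1/\lambda)+O(\lambda/\ell).
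$$

Choose $\lambda$ large and then $\ell$ large. The $a_j$ are then almost normalized and are concentrated in their shells.

*(d) Return to the Weyl operator.* Put $y_{1,2}=\sqrt{2\kappa\lambda}\,x_{1,2}$, $y_3=\lambda x_3$ and $v=\lambda y_1^2+w$. Take $V_0=-\kappa+v$ on the support of the cutoff and $V_0=0$ elsewhere. For

$$
\varphi_l=e^{-i\kappa x_3}\binom{a_l}{b_l},\qquad b_l=-\frac{(p_1+ip_2)a_l}{2\kappa},
$$

direct multiplication gives

$$
D\varphi_l=e^{-i\kappa x_3}\binom{(\lambda L+w)a_l}{(p_3+v)b_l}.
$$

As functions of $\mathbf y$, both $b_l$ and $(p_3+v)b_l$ are $O(\kappa^{-1/2})$. We normalize all $\varphi_l$ by the common Jacobian factor and take $\kappa$ large. This gives (9) and $V_0\le0$. ∎

*Proof of necessity in Theorem 2.* Suppose that (8) has no solution. Then it has no spin-dependent Hermitian solution either, since averaging one over spin rotations would solve (8).

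Consider the compact set of Hermitian matrices $\mathrm{Im}[\mathcal A(F)\psi\psi^\dagger]$, with $F\in\mathcal K$ and unit vectors $\psi\in\mathbb C^{4N}$. Its convex hull contains zero, since a separating functional would supply such a solution. So there are $F_1,\dots,F_n\in\mathcal K$ and vectors $\psi_j$ with $\sum|\psi_j|^2=1$ for which

$$
ZX^\dagger=XZ^\dagger,\qquad X=(\psi_1,\dots,\psi_n),\qquad Z=-(\mathcal A_1\psi_1,\dots,\mathcal A_n\psi_n),
$$

where $\mathcal A_j=\mathcal A(F_j)$.

It follows that $(Z+iX)(Z+iX)^\dagger=(Z-iX)(Z-iX)^\dagger$. Hence $Z-iX=(Z+iX)S$ for a unitary $n\times n$ matrix $S$. Let $S'$ be a nearby unitary matrix without the eigenvalue 1. The matrices

$$
X'=(Z+iX)(1-S')/2i,\qquad Z'=(Z+iX)(1+S')/2
$$

are close to $X$ and $Z$. They obey $Z'=X'd^T$, where $d^T=i(1-S')^{-1}(1+S')$ is Hermitian. Taking the columns of $X'$ as new vectors $\psi_j$, we find

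$$
\sum_j\Big|\sum_ld_{jl}\psi_l+\mathcal A_j\psi_j\Big|^2\le\epsilon'^2\sum_j|\psi_j|^2, \tag{11}
$$

with $\epsilon'$ arbitrarily small.

We may assume that $d$ is real. Indeed, for $d=d_1+id_2$ we can double the sites, replacing $d$ by $\left(\begin{smallmatrix}d_1&-d_2\\d_2&d_1\end{smallmatrix}\right)$ and $\psi$ by $(\psi,-i\psi)$.

Now apply the Lemma to $d$. The time reversal $J\varphi=-i\sigma_2\bar\varphi$ commutes with $D$, so the spinors $J\varphi_j$ also obey (9). The $2\times2$ matrix $\Xi_j=(\varphi_j,J\varphi_j)$ equals $|\varphi_j(\mathbf x)|$ times an element of $SU(2)$. On $\Omega_j$ let $F(\mathbf x)$ be $F_j$ rotated by this element, so that $\mathcal A(F(\mathbf x))\,\Xi_j=\Xi_j\mathcal A_j$ there. Elsewhere take any fixed value in $\mathcal K$. For $\Psi=\sum_j\Xi_j\psi_j$ we obtain

$$
\tau_3H\Psi=\sum_j\Xi_j\Big(\sum_ld_{jl}\psi_l+\mathcal A_j\psi_j\Big)+O(\epsilon),\qquad \|\Psi\|^2=\sum_j|\psi_j|^2+O(\epsilon).
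$$

Thus $\|H\Psi\|/\|\Psi\|$ can be made arbitrarily small.

Each such $\Psi$ has compact support. Place a sequence of these configurations, with $\|H\Psi\|/\|\Psi\|\to0$, in disjoint regions receding to infinity. The result is one medium, with locally bounded $V_0$, whose spectrum contains zero. ∎

One class of moving media can be treated in closed form.

**Corollary.** *For $N\ge2$, all media with $\|F^0\|\le\alpha$ and $\|\boldsymbol\sigma\mathbf F\|\le\beta$ are gapped if and only if*

$$
\beta<m_1,\qquad \alpha^2<(m_1-\beta)(m_2-\beta). \tag{12}
$$

*Proof.* Take $\Theta=\tau_2$, for which (8) is the sufficient condition of Pöyhönen et al. [11]. We have

$$
\mathrm{Im}(\tau_2\mathcal A)=M+\tau_1K_0+\tfrac12\tau_1\boldsymbol\sigma(\mathbf F+\bar{\mathbf F}),\qquad K_0=\tfrac12(F^0-\bar F^0).
$$

The last term has norm at most $\beta$. The matrix $K_1=(M-\beta)^{-1/2}K_0(M-\beta)^{-1/2}$ is Hermitian and antisymmetric, so its two largest singular values coincide. The product of the two largest singular values is submultiplicative. Therefore

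$$
\|K_1\|^2\le\frac{\alpha^2}{(m_1-\beta)(m_2-\beta)}<1,
$$

and (8) holds.

Conversely, take $V_0=0$ and $\mathbf F=s\beta\,\mathbf e_3$. Let $F^0$ be $s\alpha$ times the imaginary Pauli matrix on the two lightest states. At $\mathbf p=0$, in the sector $\tau_1=1$, $\sigma_3=-1$, the Hamiltonian is $M-s\beta+F^0$. If (12) fails, its lowest eigenvalue vanishes for some $s\le1$. ∎

For $N=1$ the same proof gives $|\mathbf f|<m$, which is the Majorana condition of [2], now for all profiles.

## 5. Critical electron density

Let us turn to unpolarized Standard Model matter at rest. Here $V_0=f_n^0$ is arbitrary, and $V_e=f_e^0$ obeys $0\le V_e(\mathbf x)\le V$. Define

$$
A(k)=\sum_j\frac{|u_j|^2k}{k^2+m_j^2},\qquad B(k)=\sum_j\frac{u_j^2m_j}{k^2+m_j^2}. \tag{13}
$$

**Theorem 3.** *All these media are gapped for Majorana neutrinos if and only if $V<V_c$, where*

$$
\frac1{V_c}=\inf_{z\in\mathbb C}\ \sup_{k\ge0}\,\big[A(k)+\mathrm{Re}\,zB(k)\big]
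=\max\Big\{\int A\,d\mu:\ \int B\,d\mu=0\Big\}. \tag{14}
$$

*The maximum is over probability measures on $[0,\infty]$, and the value zero means $V_c=\infty$.*

*Proof.* The two expressions agree by the minimax theorem, applied to the convex hull of the compact curve $(A,B)$ in $\mathbb R^3$.

Write $H=H_0+\mathcal U\tau_3V_e\,\mathcal U^\dagger$, with $H_0=\tau_3D+\tau_1M$ and $\mathcal U=\mathrm{diag}(u,\bar u)$. Since $H_0^2=D^2+M^2$, we have $\|H_0^{-1}\|\le1/m_1$. For $\phi=\mathcal U^\dagger\Psi$ and $\eta=V_e\phi$ it follows that

$$
\phi+\mathcal G\eta=\mathcal U^\dagger H_0^{-1}H\Psi,\qquad \mathcal G=\begin{pmatrix}A(D)&-\bar B(D)\\B(D)&A(D)\end{pmatrix}. \tag{15}
$$

Let $V<V_c$. Choose $z$ for which the supremum in (14) is some $r<1/V$, and put $T=\left(\begin{smallmatrix}1&-z\\\bar z&1\end{smallmatrix}\right)$. The Hermitian part of $T$ is 1, so

$$
\mathrm{Re}\langle\eta,T\phi\rangle=\langle\phi,V_e\phi\rangle\ge\|\eta\|^2/V .
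$$

The Hermitian part of $T\mathcal G$ is $A-\mathrm{Re}\,zB$, evaluated at $D$. It is at least $-r$, because $A$ is odd and $B$ is even. Equation (15) therefore gives

$$
(1/V-r)\,\|\eta\|\le\sqrt{1+|z|^2}\ \|H\Psi\|/m_1 .
$$

Together with $m_1\|\Psi\|\le\|H\Psi\|+\|\eta\|$, this proves a gap that is uniform in the profile.

Let $V\ge V_c$. By Carathéodory's theorem, a maximizing measure can be taken to have finitely many atoms $k_i$, with weights $\mu_i$. None lies at infinity, since removing it and renormalizing would increase $\int A\,d\mu$.

Take a real symmetric matrix $d$ with eigenvalues $-k_i$, whose eigenvectors have first components $\sqrt{\mu_i}$. Replace $D$ by $d$, and put $V_e=V_c$ on the first site and $V_e=0$ on the others. Let $\eta$ be a unit vector in the upper block of the first site, and let $\Psi=-H_0^{-1}\mathcal U\tau_3\eta$. On that site $\phi=-\mathcal G\eta$ has the block components

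$$
\Big(\int A\,d\mu,\ -\int B\,d\mu\Big)=(1/V_c,\,0).
$$

Thus $V_e\phi=\eta$ and $H\Psi=0$. This is (11) with $\epsilon'=0$, and the construction following (11) gives a medium without a gap. ∎

Equation (14) can be evaluated further in several cases. If the numbers $u_j^2$ lie in an open half-plane bounded by a line through the origin, then $\int B\,d\mu=0$ forces $\mu$ to sit at infinity, and $V_c=\infty$. This includes $N=1$. If all $u_j^2$ are real, as for conserved CP, then $V_c$ is finite exactly when $B$ has a zero with $0<k<\infty$.

**Two flavours.** Let $m_1<m_2$, $|u_1|=\cos\theta$ and $|u_2|=\sin\theta$. Put

$$
b_1=m_2\cos^2\theta-m_1\sin^2\theta,\qquad b_2=m_2\sin^2\theta-m_1\cos^2\theta .
$$

The threshold is finite exactly when the CP parities are opposite, $u_2^2/u_1^2<0$, and $b_1,b_2>0$. In that case

$$
V_c=(m_2-m_1)\sqrt{\frac{m_1m_2}{b_1b_2}} . \tag{16}
$$

To derive this, put $t=k^2$ and $P=(t+m_1^2)(t+m_2^2)$. Then $A=kQ/P$, where $Q$ is linear in $t$ with unit slope. For opposite parities, $PB$ is proportional to $m_1m_2b_1-b_2t$. Its zero $t_*=m_1m_2b_1/b_2$ is positive and finite exactly when $b_1,b_2>0$.

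Average with the normalized measure $d\mu/P$. The constraint in (14) says that $t$ has mean $t_*$. If $y$ is the variance of $t$, the Cauchy–Schwarz inequality gives

$$
\int A\,d\mu\le\frac{\sqrt{t_*\,(Q(t_*)^2+y)}}{P(t_*)+y}.
$$

Since $Q(t_*)^2/P(t_*)=1+b_1b_2/(m_1m_2)>1$, the right side is largest at $y=0$. Hence $1/V_c=A(\sqrt{t_*})$, which is (16). The maximizing measure is a single point, so here the threshold is attained in uniform matter.

**Three flavours.** Let the masses be distinct, and let the $u_j^2$ not lie on one line through the origin. With cyclic indices, define

$$
I_j=\frac{\mathrm{Im}(\bar u_{j+1}^2u_{j+2}^2)}{m_j},\qquad
s_r=\sum_{j=1}^3\frac{(-m_j^2)^r\,I_j}{\prod_{l\ne j}(m_l^2-m_j^2)},\quad r=0,1,2 .
$$

Then $V_c$ is finite if and only if

$$
s_0s_1>0\qquad\text{and}\qquad s_0s_2\ge s_1^2 . \tag{17}
$$

Indeed, the real solutions of $\sum_ju_j^2m_jx_j=0$ are $x_j=\gamma I_j$. So $\int B\,d\mu=0$ means that $\int d\mu/(t+m_j^2)=\gamma I_j$ for some real $\gamma$. By partial fractions, this says that the measure $d\mu/\prod_j(t+m_j^2)$ has moments $\gamma s_0$, $\gamma s_1$, $\gamma s_2$.

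We have $\int A\,d\mu>0$ exactly when this measure has some weight at $t>0$. In that case (17) follows from positivity and the Cauchy–Schwarz inequality. Conversely, if (17) holds, we realize these moments by a weight $\gamma s_1^2/s_2$ at $t=s_2/s_1$ and a weight $\gamma(s_0-s_1^2/s_2)$ at $t=0$, with $\gamma s_0>0$.

## 6. Discussion

The stability of Majorana neutrinos in matter at rest, found in [2, 8], does not in general survive mixing. Whether it does is decided by the function $B(k)$, and therefore by the Majorana phases. For three flavours with CP-violating phases outside the region (17), the gap persists at every density and for every profile.

Where both inequalities in (17) are strict, non-uniformity is essential. In uniform matter, (15) shows that a zero-energy state requires $(1+V_eA)^2+V_e^2|B|^2=0$. This needs $B(k)=0$, which implies $s_0s_2=s_1^2$. So every uniform medium at rest is gapped there, while some non-uniform media are not.

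The Corollary also gives a bound that does not depend on the mixing. We absorb $f_n^0+V/2$ into $V_0$, so that $\alpha=V/2$. Every Standard Model profile with $0\le f_e^0\le V$ and $|\mathbf f_n|+|\mathbf f_e|\le\beta<m_1$ is then gapped if

$$
V<2\sqrt{(m_1-\beta)(m_2-\beta)} . \tag{18}
$$

At rest the scale is $2\sqrt{m_1m_2}$, and (16) attains it at $\theta=\pi/4$. For $m_1=1$ meV and $m_2=8.7$ meV it is about 6 meV, or $n_e\approx5\times10^{34}\ \mathrm{cm}^{-3}$. Neutron star cores exceed this density. For Dirac neutrinos, by contrast, (6) limits the neutral-current potential itself to $2m_1$.

These results concern static media in the forward-scattering approximation, with a nonzero lightest mass. Below the thresholds, the causal function (4) is obtained from the vacuum one without any level crossing zero. Above them we have proved that some admissible profile loses the gap. The profiles built in the Lemma are finely structured and need $|V_0|$ much larger than the masses. They show that (8) and (14) cannot be improved without further information on $V_0$, but they do not show that a given star is gapless, and we have not computed pair creation rates.
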